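\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\COL}{Col}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ROW}{Row}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
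\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vrtimes}{\mathbin{\overline{\rtimes}}}

\begin{document}

\title{A Characterization of Norming in Discrete Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L05, 46L55. Secondary: 46L07, 46L10, 46M10}
\keywords{$C^*$-algebras, crossed products, norming, homogeneous ideals, regular inclusions, pseudo-expectations}

\begin{abstract}
For an arbitrary action of a discrete group $G$ on a unital $C^*$-algebra $\A$, we determine when $\A$ norms $\A \rtimes_r G$. This happens if and only if $\J \rtimes_r H$ is $n^2$-subhomogeneous whenever $\J$ is an $n$-homogeneous ideal of $\A$ and $H$ is a subgroup fixing the spectrum of $\J$ pointwise. We also compute the optimal norming constant at every matrix level. The computation extends to von Neumann algebra crossed products, and to all regular inclusions with a faithful, not necessarily unique, pseudo-expectation. This sharpens the norming theorems of Pitts, Smith, and Zarikian, whose three concluding questions we also answer.
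\end{abstract}
\maketitle

\section{Introduction}

Pop, Sinclair, and Smith \cite[Definition 2.1]{PSS} called a $C^*$-inclusion $\A \subseteq \B$ norming if, for every $k$, the norm of each $X \in M_k(\B)$ agrees with
\[
    \|X\|_{\A} := \sup\{\|RXC\|: R \in \Ball(\ROW_k(\A)), ~ C \in \Ball(\COL_k(\A))\}.
\]
The notion is a tool for proving automatic complete boundedness (e.g., \cite[Theorem 2.10]{PSS} and \cite[Theorem 1.4]{Pitts2008}), and for that purpose a uniform equivalence of the two norms is often enough. We therefore write $\kappa_k(\A,\B)$ for the least constant $c$ such that $\|X\| \leq c\|X\|_{\A}$ on $M_k(\B)$, and put $\kappa(\A,\B) = \sup_k \kappa_k(\A,\B)$ (cf.\ $\lambda$-norming in \cite[Definition 1.1]{Pitts2008}). Norming means that $\kappa(\A,\B) = 1$.

Pitts proved that a regular inclusion with $\A$ abelian is norming if it has a faithful unique pseudo-expectation (\cite[Theorem 8.2]{Pitts2017} and \cite[Theorem 7.5]{Pitts2025}). Cameron and Smith proved that a von Neumann algebra norms its crossed product by a properly outer action of a discrete group \cite[Theorem 5.1]{CameronSmith}. The work closest to ours is that of Pitts, Smith, and Zarikian \cite{PSZ}. They showed that $\A$ norms $\A \rtimes_r G$ when $G \curvearrowright \widehat{\A}$ is essentially free \cite[Theorem 3.2.5]{PSZ}, when $G \curvearrowright \A$ is residually properly outer \cite[Theorem 3.3.6]{PSZ}, and when $\A$ has no finite-dimensional representations \cite[Lemma 3.3.5]{PSZ}. None of these conditions is necessary.

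In this note, we find a condition which is both necessary and sufficient, and we compute the constants when it fails. For an open set $U \subseteq \widehat{\A}$, let $\J_U$ be the corresponding ideal of $\A$, and let $G_U$ be the subgroup fixing every point of $U$. Let $\deg$ denote the supremum of the dimensions of the irreducible representations of a $C^*$-algebra. Theorem~\ref{main} states that for every action and every $k$,
\[
    \kappa_k(\A,\A \rtimes_r G) = \min\{k,\delta\}, \qquad \text{where} \quad
    \delta = \max\left\{1, ~ \sup_{n,U} \frac{\deg(\J_U \rtimes_r G_U)}{n^2}\right\}.
\]
Here $n \in \bbN$, and $U$ runs over the non-empty open sets consisting of $n$-dimensional representations. So only the homogeneous ideals of $\A$ can obstruct norming. The inclusion is norming for every action if $\A$ has no such ideals, or if $G$ is abelian. It is also norming if the action is properly outer, or if the relative commutant is abelian; the last case includes a positive answer to \cite[Question 1]{PSZ}. The same formula holds for von Neumann algebra crossed products and for the crossed product of the injective envelope, which leads to a positive answer to \cite[Question 2]{PSZ}.

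More generally, Theorem~\ref{regular} computes $\kappa_k(\A,\B)$ from the relative commutant for every regular inclusion with a faithful pseudo-expectation. For separable inclusions outside this class, such as full or exotic crossed products, Theorem~\ref{separable} gives a less explicit characterization of norming, in terms of irreducible representations. In the appendix we show that neither hypothesis of Theorem~\ref{regular} can be dropped, and that \cite[Question 3]{PSZ} has a negative answer.

\section{Preliminaries}

\subsection{Standing Assumptions and Notation}

A \textbf{$\mathbf{C^*}$-inclusion} $\A \subseteq \B$ consists of two unital $C^*$-algebras sharing a unit. Its relative commutant is $\A^c = \A' \cap \B$. Nothing is assumed separable or countable unless we say so. Ideals are closed and two-sided, representations are non-degenerate, and $[S]$ is the closed linear span of $S$. We use one symbol for a linear map and its matrix amplifications, and one symbol for an irreducible representation and its class in the spectrum $\widehat{\A}$. Every representation of a $C^*$-subalgebra occurs on an invariant subspace of a representation of the larger algebra, and the second may be taken irreducible if the first is \cite[Proposition 2.10.2]{Dixmier}. We use this without further comment.

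We need two properties of the injective envelope $I(\A)$ \cite{Hamana}. It is \textbf{rigid}: the identity is the only unital completely positive (UCP) map on $I(\A)$ fixing $\A$. It is also \textbf{essential}: a UCP map defined on $I(\A)$ is completely isometric as soon as its restriction to $\A$ is. A \textbf{pseudo-expectation} for $\A \subseteq \B$ is a UCP map $\B \to I(\A)$ fixing $\A$ \cite{Pitts2017}.

\subsection{Degree and Homogeneous Ideals}

The \textbf{degree} $\deg \cC \in \{0,1,2,\dots,\infty\}$ of a possibly non-unital $C^*$-algebra $\cC$ is the supremum of the dimensions of its irreducible representations. Thus $\cC$ is $N$-subhomogeneous when $\deg \cC \leq N$. By the Amitsur--Levitzki theorem \cite{AL}, this holds if and only if $\cC$ satisfies the standard polynomial identity in $2N$ variables (cf.\ \cite[Section 3.6]{Dixmier}). That identity is multilinear, so the bound $\deg \cC \leq N$ passes to subalgebras, quotients, and weak operator closures. If $H$ is a discrete group and $\deg C_r^*(H) < \infty$, then $H$ is amenable \cite[Theorem 2.6.8]{BrownOzawa}.

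The function $\pi \mapsto \dim \pi$ is lower semicontinuous on $\widehat{\A}$. For $n \in \bbN$, let
\[
    \Omega_n := \{\pi \in \widehat{\A}: \dim \pi = n\}^\circ,
\]
the interior being taken in $\widehat{\A}$. This is a locally compact Hausdorff space, possibly empty \cite[Section 3.6]{Dixmier}. The \textbf{$\mathbf{n}$-homogeneous ideals} of $\A$ are the ideals $\J_U$ with $U \subseteq \Omega_n$ open. By \cite[Theorem 3.2]{Fell}, $\J_{\Omega_n}$ is the algebra of $C_0$-sections of a locally trivial $\bbM_n$-bundle over $\Omega_n$. Its center $C_0(\Omega_n)$ lies in the center of $\A$. For $f \in C_0(\Omega_n)$, we have $\pi(f) = f(\pi)1$ if $\pi \in \Omega_n$, and $\pi(f) = 0$ for all other $\pi \in \widehat{\A}$.

\begin{remark} \label{isotypic}
Let $\pi \in \Omega_n$, and let $\A$ act on a Hilbert space. Then the $\pi$-isotypic subspace is
\[
    \{\xi: f\xi = f(\pi)\xi \text{ for all } f \in C_0(\Omega_n)\}.
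\]
Indeed, this subspace is invariant, and the quotient of $\A$ acting on it has $\pi$ as its only irreducible representation. That quotient is therefore $\pi(\A) = \bbM_n$.
\end{remark}

\begin{definition}
For a $C^*$-inclusion $\A \subseteq \B$ and $n \in \bbN$, define $C^*$-subalgebras of $\B$ by
\[
    \cC_n := [C_0(\Omega_n)(C_0(\Omega_n)' \cap \B)] \quad \text{and} \quad \D_n := [C_0(\Omega_n)\A^c].
\]
The \textbf{relative degree} of the inclusion is
\[
    \delta(\A,\B) := \max\left\{1, ~ \sup_n \frac{\deg \D_n}{n}\right\}.
\]
\end{definition}

\begin{lemma} \label{commutant}
We have $\cC_n = [\J_{\Omega_n}\A^c]$. Every irreducible representation of $\cC_n$ has the form
\[
    ac \mapsto \pi(a) \otimes \sigma(c), \quad a \in \J_{\Omega_n}, ~ c \in \A^c,
\]
where $\pi \in \Omega_n$ and $\sigma$ is an irreducible representation of $\A^c$ not vanishing on $\D_n$. Every such $\sigma$ occurs. In particular, $\deg \cC_n = n\deg \D_n$.
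\end{lemma}

\begin{proof}
Clearly $[\J_{\Omega_n}\A^c] \subseteq \cC_n$. For the reverse inclusion, a partition of unity reduces us to an element $b \in C_0(\Omega_n)' \cap \B$ with $fb = b$, where $f \in C_c(U)$ and the bundle is trivial over the open set $U \subseteq \Omega_n$. Identify $\J_U$ with $C_0(U) \otimes \bbM_n$ and let $e_{ij} = f \otimes E_{ij}$, where the $E_{ij}$ are matrix units. Put $c_{ij} = \sum_l e_{li}be_{jl}$. Then $c_{ij}$ commutes with $C_0(\Omega_n)$, $fc_{ij} = c_{ij}$, and
\[
    e_{pq}c_{ij} = e_{pi}be_{jq} = c_{ij}e_{pq}.
\]
For $a \in \A$, the element $af^2$ is a $C_0(U)$-linear combination of the $e_{pq}$. Hence $ac_{ij} = af^2c_{ij} = c_{ij}af^2 = c_{ij}a$, so $c_{ij} \in \A^c$. Finally, $\sum_{i,j} e_{ij}c_{ij} = \sum_{i,j} e_{ii}be_{jj} = b$.

Thus $\cC_n$ is the ideal of $[\A\A^c]$ generated by the central subalgebra $C_0(\Omega_n)$. Let $\tau$ be an irreducible representation of $[\A\A^c]$ not vanishing on this ideal. On $C_0(\Omega_n)$, it is evaluation at some $\pi \in \Omega_n$. By Remark~\ref{isotypic}, $\tau|_{\A} = \pi \otimes 1$. It follows that $\tau|_{\A^c} = 1 \otimes \sigma$, with $\sigma$ irreducible and non-zero on $\D_n$. Conversely, any such $\sigma$ is contained in the restriction of an irreducible representation $\tau$ of $[\A\A^c]$, and then $\tau$ does not vanish on $\cC_n$.
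\end{proof}

\subsection{Discrete Crossed Products} \label{DCP}

Let $(\A,G,\alpha)$ be a \textbf{discrete $\mathbf{C^*}$-dynamical system}, that is, an action $\alpha$ of a discrete group $G$ on a unital $C^*$-algebra $\A$. The action extends uniquely to $I(\A)$, and $G$ acts on $\widehat{\A}$ by $g \cdot \pi = \pi \circ \alpha_g^{-1}$, leaving each $\Omega_n$ invariant.

Let $\B$ be $\A \rtimes_r G$, or $I(\A) \rtimes_r G$, or (when $\A$ is a von Neumann algebra) the von Neumann algebra crossed product $\A \vrtimes G$. We regard the elements of $G$ as unitaries in $\B$, and the canonical faithful conditional expectation as a map $\bbE:\B \to I(\A)$. It satisfies $\bbE(gbg^{-1}) = \alpha_g(\bbE(b))$. In the regular representation, $b \in \B$ has matrix $(\bbE(s^{-1}bt))_{s,t \in G}$. So for $Y = (y_{ij}) \in M_k(\B)$,
\begin{equation} \label{compressions}
    \|Y\| = \sup_F \|Y_F\|, \qquad Y_F := \big(\bbE(s^{-1}y_{ij}t)\big)_{(i,s),(j,t)} \in M_{k|F|}(I(\A)),
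\end{equation}
where $F$ runs over the finite subsets of $G$ and $s, t \in F$. We also recall that $\A \vrtimes G$ consists of all bounded operators whose matrices have the form $(\alpha_s^{-1}(x(st^{-1})))_{s,t \in G}$ for a function $x:G \to \A$. This is a form of the commutation theorem for crossed products \cite[Section X.1]{Takesaki}.

\begin{definition}
For $U \subseteq \widehat{\A}$ open, let $G_U = \{g \in G: g \cdot \pi = \pi \text{ for all } \pi \in U\}$. The \textbf{isotropy degree} of the action is
\[
    \delta(\alpha) := \max\left\{1, ~ \sup_{n,U} \frac{\deg(\J_U \rtimes_r G_U)}{n^2}\right\},
\]
where $n \in \bbN$ and $U \subseteq \Omega_n$ is non-empty and open. If every $\Omega_n$ is empty, then $\delta(\alpha) = 1$.
\end{definition}

\subsection{Regular Inclusions} \label{slices}

A \textbf{normalizer} for $\A \subseteq \B$ is an element $v \in \B$ with $v\A v^* \cup v^*\A v \subseteq \A$. The normalizers span a $*$-subalgebra $\B_0$, and the inclusion is \textbf{regular} if $\B_0$ is dense. Following Exel \cite{Exel}, a \textbf{slice} is a closed $\A$-subbimodule $M \subseteq \B$ with $M^*M \cup MM^* \subseteq \A$. If $M$ and $N$ are slices, then so are $M^*$ and $[MN]$. Each normalizer $v$ lies in the slice $[\A v\A]$.

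A slice $M$ is an imprimitivity bimodule between the ideals $[MM^*]$ and $[M^*M]$. So induction of representations gives a homeomorphism $\widehat{M}$ from the open set
\[
    \dom M := \{\pi \in \widehat{\A}: \pi(M^*M) \neq \{0\}\}
\]
onto $\dom M^*$, whose inverse is induced by $M^*$ \cite[Section 3.3]{RaeburnWilliams}. These are the partial homeomorphisms underlying the dual groupoid in \cite{KM}. Suppose that $\B$ acts on a Hilbert space, and that $\K$ is an $\A$-invariant closed subspace on which $\A$ acts as $d$ copies of $\pi \in \widehat{\A}$. The map $m \otimes \xi \mapsto m\xi$ identifies $M \otimes_{\A} \K$ with $[M\K]$. Consequently:
\begin{enumerate}
\item[i.] if $\pi \notin \dom M$, then $[M\K] = \{0\}$;
\item[ii.] if $\pi \in \dom M$, then $\A$ acts on $[M\K]$ as $d$ copies of $\widehat{M}(\pi)$, and $[M^*M\K] = \K$.
\end{enumerate}
Unlike an automorphism, a slice may change the dimension of a representation.

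\subsection{Norming}

A $C^*$-algebra $\A \subseteq B(\cH)$ is \textbf{locally cyclic} if every finite subset of $\cH$ can be approximated arbitrarily well from a subspace of the form $\A\xi$.

\begin{theorem}[\cite{PSS}, Theorem 2.7] \label{locally cyclic}
A $C^*$-algebra $\A \subseteq B(\cH)$ norms $B(\cH)$ exactly when it is locally cyclic.
\end{theorem}

Our upper bounds for $\kappa_k$ rest on the next three lemmas. The first is a quantitative form of the passage from column norming to norming in \cite[Lemma 2.4]{PSS}.

\begin{lemma} \label{positive}
Let $\A \subseteq \B$ be a $C^*$-inclusion and $k \in \bbN$.
\begin{enumerate}
\item[i.] If $T$ is a matrix over $\B$ with $k$ rows, then $\|TT^*\|_{\A} = \sup_R \|RT\|^2$, where $R$ runs over $\Ball(\ROW_k(\A))$.
\item[ii.] If $\|Y\| \leq c\|Y\|_{\A}$ for all $Y \in M_k(\B)_+$, then $\kappa_k(\A,\B) \leq c$.
\item[iii.] $1 \leq \kappa_k(\A,\B) \leq k$.
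\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|RTT^*C\| \leq \|RT\|\|C^*T\|$, with equality when $C = R^*$.

(ii) For $X \in M_k(\B)$, apply the hypothesis and (i), first to $XX^*$ and then to $(RX)^*(RX)$:
\[
    \|X\|^2 \leq c\sup_R \|RX\|^2 \leq c^2\sup_{R,C} \|RXC\|^2.
\]

(iii) The lower bound is clear. If $T_1, \dots, T_k$ are the rows of $T$, then $\|T\|^2 \leq \sum_i \|T_i\|^2 \leq k\sup_R \|RT\|^2$. Now use (i) and (ii).
\end{proof}

\begin{lemma} \label{vectors}
Let $\A \subseteq \B$ be a $C^*$-inclusion and $\Theta:\B \to B(\cL)$ be a UCP map which is multiplicative on $\A$. Suppose that
\begin{equation} \label{vector bound}
    \|\xi\|^2 \leq c\sup\{\|\Theta(R)\xi\|^2: R \in \Ball(\ROW_k(\A))\} \quad \text{for all } \xi \in \cL^k.
\end{equation}
Then $\|\Theta(Y)\| \leq c\|Y\|_{\A}$ for all $Y \in M_k(\B)_+$.
\end{lemma}

\begin{proof}
Let $\eta \in \cL^k$ be a unit vector and $\xi = \Theta(Y)^{1/2}\eta$. Since $\A$ lies in the multiplicative domain of $\Theta$,
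\[
    \|\Theta(R)\xi\|^2 \leq \|\Theta(R)\Theta(Y)\Theta(R)^*\| = \|\Theta(RYR^*)\| \leq \|Y\|_{\A}.
\]
Thus $\langle \Theta(Y)\eta,\eta \rangle = \|\xi\|^2 \leq c\|Y\|_{\A}$.
\end{proof}

\begin{lemma} \label{multiplicity}
Let $\A \subseteq \B$ be a $C^*$-inclusion, $c \geq 1$, and $\Theta:\B \to B(\cL)$ be a UCP map. Suppose that $\Theta|_{\A}$ is a direct sum of inequivalent irreducible representations $\pi_1, \dots, \pi_r$, taken with finite multiplicities $m_i \leq c\dim \pi_i$. Then $\|\Theta(Y)\| \leq c\|Y\|_{\A}$ for all $k \in \bbN$ and $Y \in M_k(\B)_+$.
\end{lemma}

\begin{proof}
We verify \eqref{vector bound}. Write $\cL = \bigoplus_i \cH_i \otimes \bbC^{m_i}$, so that $\Theta(\A)'' = \bigoplus_i B(\cH_i) \otimes 1$. A vector $\xi \in \cL^k$ has components $\xi_i \in \cH_i^k \otimes \bbC^{m_i}$. Take a Schmidt decomposition $\xi_i = \sum_j \lambda_jx_j \otimes y_j$, with $\lambda_1 \geq \lambda_2 \geq \cdots \geq 0$ and at most $m_i$ terms. Let $l_i = \min\{m_i,\dim \pi_i\}$, and note that $l_i \geq m_i/c$. There is a contraction $V_i:\cH_i^k \to \cH_i$ which is isometric on the span of the $x_j$ with $j \leq l_i$. Then
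\[
    \|(V_i \otimes 1)\xi_i\|^2 \geq \sum_{j \leq l_i} \lambda_j^2 \geq \frac{l_i}{m_i}\|\xi_i\|^2 \geq \frac{1}{c}\|\xi_i\|^2.
\]
So $V = \bigoplus_i V_i \otimes 1$ is a contractive row over $\Theta(\A)''$ with $\|\xi\|^2 \leq c\|V\xi\|^2$. By Kaplansky's theorem, $V$ is a strong limit of rows $\Theta(R)$ with $R \in \Ball(\ROW_k(\A))$.
\end{proof}

\section{Main Results}

\setcounter{subsection}{1}
\setcounter{theorem}{0}
We first prove a lower bound for $\kappa_k$ which holds for all inclusions, and then show that it is attained for crossed products (Theorem~\ref{main}) and for regular inclusions with enough pseudo-expectations (Theorem~\ref{regular}). In both upper bounds we fix one matrix and choose an irreducible representation of $\A$ to suit it. The following lemma, whose proof borrows an idea from \cite[Theorem A.2.2]{PSZ}, supplies an open set from which to choose.

\begin{lemma} \label{open set}
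Let $Z \in M_l(I(\A))$ be self-adjoint, with $Z \not\leq 0$. Then there is a non-empty open set $U \subseteq \widehat{\A}$ such that $\tilde{\pi}(Z) \not\leq 0$ for every $\pi \in U$ and every UCP extension $\tilde{\pi}:I(\A) \to B(\cH_\pi)$ of $\pi$.
\end{lemma}

\begin{proof}
Otherwise there is a dense set $D \subseteq \widehat{\A}$ such that each $\pi \in D$ has a UCP extension with $\tilde{\pi}(Z) \leq 0$. By density, $\bigoplus_{\pi \in D} \pi$ is faithful. By essentiality, $\bigoplus_{\pi \in D} \tilde{\pi}$ is a unital complete isometry, hence a complete order embedding. This forces $Z \leq 0$.
\end{proof}

\subsection{A Large Relative Commutant obstructs Norming}

\begin{lemma} \label{orthogonal}
Let $\sigma$ be an irreducible representation of a possibly non-unital $C^*$-algebra $\cC$, and let $d \in \bbN$ satisfy $d \leq \dim \sigma$. Then there are contractions $w_1, \dots, w_d \in \cC$ and a unit vector $\eta$ such that $w_i^*w_j = 0$ for $i \neq j$ and $\|\sigma(w_j)\eta\| = 1$ for all $j$.
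\end{lemma}

\begin{proof}
Choose orthonormal vectors $\eta = \eta_1, \eta_2, \dots, \eta_d$. Kadison's transitivity theorem \cite[Theorem 2.7.5]{Pedersen} gives a self-adjoint $x \in \cC$ and contractions $b_j \in \cC$ with $\sigma(x)\eta_j = j\eta_j$ and $\sigma(b_j)\eta = \eta_j$. Let $f_1, \dots, f_d:\mathbb{R} \to [0,1]$ be continuous and disjointly supported, with $f_j(0) = 0$ and $f_j(j) = 1$. Take $w_j = f_j(x)b_j$.
\end{proof}

\begin{proposition} \label{lower}
For every $C^*$-inclusion $\A \subseteq \B$ and $k \in \bbN$,
\[
    \kappa_k(\A,\B) \geq \min\{k,\delta(\A,\B)\}.
\]
\end{proposition}

\begin{proof}
Fix $n$ with $\Omega_n \neq \emptyset$, and let $d = \min\{kn,\deg \D_n\}$. It suffices to show that $\kappa_k(\A,\B) \geq d/n$. By Lemma~\ref{commutant}, $\cC_n$ has a representation $\pi \otimes \sigma$ with $\pi \in \Omega_n$ and $\dim \sigma \geq d$. Apply Lemma~\ref{orthogonal} to $\pi$, obtaining $a_1, \dots, a_n \in \J_{\Omega_n}$ and a unit vector $\xi$. Apply it also to $\sigma$, obtaining $w_1, \dots, w_d \in \A^c$ and a unit vector $\eta$.

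There are $kn$ columns of length $k$ whose only non-zero entry is one of the $a_i$. Let $T_1, \dots, T_d$ be distinct columns of this kind. They are contractions with $T_i^*T_j = 0$ for $i \neq j$, so $\sum_j T_jT_j^* \leq 1$. Define
\[
    T := \sum_{j=1}^d T_jw_j \in \COL_k(\B).
\]
Evaluating $T^*T = \sum_j T_j^*T_jw_j^*w_j$ in the vector state given by $\xi \otimes \eta$, we find $\|TT^*\| \geq d$.

Now let $R \in \Ball(\ROW_k(\A))$ and $r_j = RT_j \in \J_{\Omega_n}$. Since the $w_j$ commute with $\A$,
\[
    (RT)^*(RT) = \sum_{i,j} r_i^*w_i^*w_jr_j \leq \sum_j r_j^*r_j.
\]
For each $\rho \in \Omega_n$, the unnormalized trace on $\bbM_n$ gives
\[
    \Big\|\rho\Big(\sum_j r_j^*r_j\Big)\Big\| \leq \Tr \rho\Big(\sum_j r_j^*r_j\Big) = \Tr \rho\Big(R\Big(\sum_j T_jT_j^*\Big)R^*\Big) \leq n.
\]
These $\rho$ are all the irreducible representations of $\J_{\Omega_n}$, so $\|RT\|^2 \leq n$. By Lemma~\ref{positive}~(i), $\|TT^*\|_{\A} \leq n$.
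\end{proof}

\subsection{Norming Constants of Crossed Products}

We come to the main theorem. Case 1 of the proof localizes the compression argument of \cite[Lemma 3.3.5]{PSZ}. In Case 2, the shrinking of the open set is familiar from the study of topologically free actions \cite{ArchboldSpielberg}, but here isotropy survives and has to be accounted for.

\begin{theorem} \label{main}
Let $(\A,G,\alpha)$ be a discrete $C^*$-dynamical system. Let $\B$ be $\A \rtimes_r G$, or $I(\A) \rtimes_r G$, or (if $\A$ is a von Neumann algebra) $\A \vrtimes G$. Then $\delta(\A,\B) = \delta(\alpha)$ and
\[
    \kappa_k(\A,\B) = \min\{k,\delta(\alpha)\}, \quad k \in \bbN.
\]
In particular, the following are equivalent:
\begin{enumerate}
\item[i.] $\A$ norms $\B$;
\item[ii.] $\|X\| = \|X\|_{\A}$ for all $X \in M_2(\B)$;
\item[iii.] $\J_U \rtimes_r G_U$ is $n^2$-subhomogeneous for every $n \in \bbN$ and every open set $U \subseteq \Omega_n$;
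\item[iv.] $[C_0(\Omega_n)\A^c]$ is $n$-subhomogeneous for every $n \in \bbN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U \subseteq \Omega_n$ be open. For $a \in \J_U$, $g \in G_U$, and $f \in C_0(\Omega_n)$, we have $a\alpha_g(f) = af$, so $ag$ commutes with $f$. Hence $\J_U \rtimes_r G_U \subseteq \cC_n$, and Lemma~\ref{commutant} gives $\delta(\alpha) \leq \delta(\A,\B)$. In view of Proposition~\ref{lower} and Lemma~\ref{positive}, all the assertions will follow once we show that
\[
    \|Y\| \leq \delta(\alpha)\|Y\|_{\A}, \quad Y \in M_k(\B)_+.
\]

We may assume that $\delta := \delta(\alpha)$ is finite. Let $0 < \mu < \|Y\|$. By \eqref{compressions}, there is a finite set $F \subseteq G$ with $\|Y_F\| > \mu$. Given $\pi \in \widehat{\A}$, a UCP extension $\tilde{\pi}$ of $\pi$ to $I(\A)$, and $\Sigma \subseteq G$, define
\[
    \Theta_\Sigma:\B \to B(\ell^2(\Sigma,\cH_\pi)), \qquad \Theta_\Sigma(b) = \big(\tilde{\pi}(\bbE(s^{-1}bt))\big)_{s,t \in \Sigma}.
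\]
This map is UCP when $\Sigma$ is finite, and therefore well-defined and UCP in general. Its restriction to $\A$ is $\bigoplus_{s \in \Sigma} s \cdot \pi$. Since $Y_F \geq 0$, Lemma~\ref{open set} applies to $Y_F - \mu$. It yields a non-empty open set $U \subseteq \widehat{\A}$ such that
\begin{equation} \label{large}
    \|\Theta_F(Y)\| = \|\tilde{\pi}(Y_F)\| > \mu \quad \text{for all $\pi \in U$ and all choices of $\tilde{\pi}$}.
\end{equation}

\emph{Case 1: Some $\pi \in U$ has $\dim \pi \geq |F|$.} Then $\Theta_F|_{\A}$ is a sum of $|F|$ irreducible representations, each of dimension at least $|F|$. Lemma~\ref{multiplicity}, with $c = 1$, gives $\mu < \|Y\|_{\A}$.

\emph{Case 2: Every $\pi \in U$ has $\dim \pi < |F|$.} Let $n$ be the largest dimension occurring in $U$. It is attained on an open set, so we may assume that $U \subseteq \Omega_n$. Consider the elements $g \in F^{-1}F$ one at a time. If $g$ moves a point of $U$, replace $U$ by the set of points of $U$ that $g$ moves; this set is open because $\Omega_n$ is Hausdorff and invariant. At the end, each $g \in F^{-1}F$ either belongs to $H := G_U$ or has no fixed point in $U$.

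Fix $\pi \in U$, and write $FH$ as a disjoint union $s_1H \cup \dots \cup s_rH$ with $s_i \in F$. For $i \neq j$ we have $s_j^{-1}s_i \in F^{-1}F \setminus H$. So the representations $s_1 \cdot \pi, \dots, s_r \cdot \pi$ are inequivalent.

The kernel of $\pi$ is $H$-invariant, so $H$ acts on $\pi(\A) = \bbM_n$ by $\beta_h(\pi(a)) = \pi(\alpha_h(a))$. Since $\bbM_n \rtimes_r H$ is a quotient of $\J_U \rtimes_r H$, its weak closure $\N := \bbM_n \vrtimes H$ satisfies
\[
    \deg \N \leq \delta n^2.
\]
In particular, $\deg C_r^*(H) < \infty$, so $H$ is amenable. The UCP extensions of $\pi$ to $I(\A)$ form a non-empty compact convex set, on which $H$ acts by the continuous affine maps $\varphi \mapsto \beta_h \circ \varphi \circ \alpha_h^{-1}$. Let $\tilde{\pi}$ be a fixed point, that is, an $H$-equivariant extension.

With this choice, regard $\Theta_{FH}(b)$ as an $r \times r$ matrix of operators on $\ell^2(H,\bbC^n)$. The $(h,h')$ entry of its $(i,j)$ block is
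\[
    \tilde{\pi}(\bbE(h^{-1}s_i^{-1}bs_jh')) = \beta_h^{-1}(x(hh'^{-1})), \quad \text{where } x(g) = \tilde{\pi}(\bbE(s_i^{-1}bs_jg^{-1})).
\]
So every block belongs to $\N$, and $\Theta_{FH}$ maps $\B$ into $M_r(\N)$. For $a \in \A$, the matrix $\Theta_{FH}(a)$ is diagonal, with entries $(s_i \cdot \pi)(a) \in \bbM_n \subseteq \N$.

By \eqref{large}, $\|\Theta_{FH}(Y)\| > \mu$. Choose an irreducible representation $\tau$ of the $C^*$-algebra $\N$ such that $\|\tau(\Theta_{FH}(Y))\| > \mu$. The restriction of $\tau$ to $\bbM_n$ consists of $d$ copies of the identity representation, where $nd = \dim \tau \leq \delta n^2$. Thus the restriction of the UCP map $\tau \circ \Theta_{FH}$ to $\A$ is the sum of the inequivalent $n$-dimensional representations $s_i \cdot \pi$, each with multiplicity $d \leq \delta n$. Lemma~\ref{multiplicity} gives $\mu < \delta\|Y\|_{\A}$.

In both cases $\mu < \delta\|Y\|_{\A}$. Letting $\mu$ increase to $\|Y\|$ finishes the proof.
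\end{proof}

The isotropy degree is controlled by the groups $G_U$ alone.

\begin{lemma} \label{group bound}
If $U \subseteq \Omega_n$ is open, then $\deg(\J_U \rtimes_r G_U) \leq n^2\deg C_r^*(G_U)$.
\end{lemma}

\begin{proof}
We may assume the right side is finite, so that $H := G_U$ is amenable. Since $C_0(U)$ is central in $\J_U \rtimes_r H$, each irreducible representation of this algebra factors through a crossed product $\bbM_n \rtimes H$, for the action $\beta$ of $H$ on the fiber over some point of $U$. Write $\beta_h = \Ad(u_h)$. Then $h \mapsto u_h \otimes \overline{u_h}$ is a unitary representation of $H$. For the action it implements,
\[
    \bbM_n \rtimes H \subseteq (\bbM_n \otimes \bbM_n) \rtimes H \cong \bbM_{n^2} \otimes C_r^*(H). \qedhere
\]
\end{proof}

\begin{corollary} \label{sufficient}
Let $(\A,G,\alpha)$ be a discrete $C^*$-dynamical system. Then $\A$ norms $\A \rtimes_r G$ in each of the following cases:
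\begin{enumerate}
\item[i.] $\A$ has no non-zero homogeneous ideals;
\item[ii.] $G_U$ is abelian for every $n$ and every non-empty open $U \subseteq \Omega_n$ (for instance, $G$ is abelian);
\item[iii.] the action is properly outer, meaning that $\|\alpha_g|_{\J} - \Ad(u)\| = 2$ whenever $g \neq e$, $\J$ is a non-zero $\alpha_g$-invariant ideal, and $u$ is a unitary multiplier of $\J$;
\item[iv.] $\A^c$ is abelian (for instance, the inclusion has a unique conditional expectation).
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (iv) are immediate from Theorem~\ref{main}. A unique conditional expectation forces $\A^c$ to be the center of $\A$, by \cite[Theorem 3.2]{Zarikian}. Part (ii) follows from Lemma~\ref{group bound}.

For (iii), suppose $g \in G_U$, with $U \subseteq \Omega_n$ non-empty and open. After shrinking $U$, we have $\J_U \cong C_0(U,\bbM_n)$, and $\alpha_g|_{\J_U}$ is given by a continuous map $U \to \Aut(\bbM_n)$. After shrinking again, this map lifts to a continuous unitary-valued function (see \cite[Proposition 3.2.9]{PSZ}). So $\alpha_g|_{\J_U}$ is implemented by a unitary multiplier, and $g = e$. Now use (ii).
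\end{proof}

Essential freeness and residual proper outerness each imply proper outerness \cite[Appendix A.4]{PSZ}, so (iii) contains both main theorems of \cite{PSZ}. Question 1 of \cite{PSZ} asks whether a unique pseudo-expectation implies norming for $\A \subseteq \A \rtimes_r G$, and (iv) shows that it does. For abelian $\A$ we have $\J_U \rtimes_r G_U = C_0(U) \otimes C_r^*(G_U)$, and the theorem reads as follows.

\begin{corollary}
Let a discrete group $G$ act on a compact Hausdorff space $\Omega$. Then
\[
    \kappa(C(\Omega),C(\Omega) \rtimes_r G) = \sup_U \deg C_r^*(G_U),
\]
where $U$ runs over the non-empty open subsets of $\Omega$. So the inclusion is norming if and only if all of these groups $G_U$ are abelian.
\end{corollary}

\begin{remark}
For non-abelian $\A$, the action on $\widehat{\A}$ does not determine whether the inclusion is norming. Let $\A = \bbM_2$, and let $G$ be the alternating group $A_4$, whose irreducible representations have dimensions $1,1,1,3$. For the trivial action, the crossed product has degree $6$, so $\kappa = 3/2$. Now let $G$ act as the tetrahedral subgroup of $SO(3) = \Aut(\bbM_2)$. The irreducible covariant representations then act on spaces $\bbC^2 \otimes \K$, where $\K$ carries an irreducible representation of the binary tetrahedral group which is non-trivial on the center. All such $\K$ are two-dimensional. So the crossed product has degree $4$, and this inclusion is norming.
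\end{remark}

\subsection{Norming Constants of Regular Inclusions}

We now replace the group by the slices of Section~\ref{slices}. There are two new difficulties: slices do not preserve dimension, and we have no analogue of the map from $\B$ into $M_r(\N)$. They are dealt with in Step 2 and in Steps 3--4, respectively.

\begin{theorem} \label{regular}
Let $\A \subseteq \B$ be a regular $C^*$-inclusion such that no non-zero ideal of $\B$ is annihilated by every pseudo-expectation. Then
\[
    \kappa_k(\A,\B) = \min\{k,\delta(\A,\B)\}, \quad k \in \bbN.
\]
In particular, $\A$ norms $\B$ if and only if $[C_0(\Omega_n)\A^c]$ is $n$-subhomogeneous for every $n \in \bbN$.
\end{theorem}

\begin{proof}
By Proposition~\ref{lower} and Lemma~\ref{positive}, we may assume that $\delta := \delta(\A,\B)$ is finite, and it suffices to prove $\|Y\| \leq \delta\|Y\|_{\A}$ for $Y \in M_k(\B)_+$. By density, we may take $Y = X^*X$ with $X \in M_k(\B_0)$. Choose slices $W_1 = \A, W_2, \dots, W_p$ whose sum contains the entries of $Y$. Fix $0 < \mu < \|Y\|$. We will show that $\mu < \delta\|Y\|_{\A}$.

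Let $U \subseteq \widehat{\A}$ be non-empty and open, and let $M_1, \dots, M_m$ be slices. Call $(U;M_1,\dots,M_m)$ \emph{admissible} if for every $\pi \in U$ there are a representation of $\B$ on a Hilbert space $\cH$, an $\A$-invariant closed subspace $\K \subseteq \cH$ on which $\A$ acts as $\pi$, and a vector $\xi$ such that
\[
    \xi \in [M_1\K + \dots + M_m\K]^k \quad \text{and} \quad \langle (Y-\mu)\xi,\xi \rangle > 0.
\]
Admissibility is preserved when $U$ is shrunk.

\emph{Step 1: An admissible family exists.} Since $(Y-\mu)_+ \neq 0$, some column $z$ of $(Y-\mu)_+$ makes $b := z^*(Y-\mu)z$ positive and non-zero. By hypothesis, $\theta(xby) \neq 0$ for some pseudo-expectation $\theta$ and some $x, y \in \B$. The Schwarz inequality then gives $\theta(y^*by) \neq 0$. Approximating $zy$, we find $z_0 \in \COL_k(\B_0)$ such that
\[
    Z := \theta(z_0^*(Y-\mu)z_0) \not\leq 0.
\]
Let $M_1, \dots, M_m$ be slices whose sum contains the entries of $z_0$, and let $U$ be given by Lemma~\ref{open set}. For $\pi \in U$, choose a UCP extension $\tilde{\pi}$, and let $\B$ act on $\cH \supseteq \cH_\pi$ by a Stinespring dilation of $\tilde{\pi} \circ \theta$. As this map is multiplicative on $\A$, the subspace $\K = \cH_\pi$ is $\A$-invariant. Take $\xi = z_0\zeta$, where $\zeta \in \K$ satisfies $\langle \tilde{\pi}(Z)\zeta,\zeta \rangle > 0$.

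\emph{Step 2: Reduction to a homogeneous ideal.} Shrink $U$ until each $\dom M_i$ either contains $U$ or is disjoint from it. Slices of the second kind annihilate $\K$, so we discard them, and let $m \geq 1$ denote the number that remain. The functions
\[
    U \ni \pi \mapsto \min\{m,\dim \widehat{M}_i(\pi)\}, \quad 1 \leq i \leq m,
\]
are lower semicontinuous and take finitely many values. Passing in turn to the open set on which each attains its maximum, we may assume that all are constant.

Suppose that they all equal $m$. Fix $\pi \in U$ and let $\cL = [M_1\K + \dots + M_m\K]$. The sum map $\bigoplus_i [M_i\K] \to \cL$ is an $\A$-intertwiner with dense range. So $\A$ acts on $\cL$ as a sum of at most $m$ irreducible representations, each of dimension at least $m$. Lemma~\ref{multiplicity}, applied to the compression to $\cL$, gives $\mu < \|Y\|_{\A}$, and we are done.

Otherwise, let $n < m$ be the smallest of the constants, and suppose it occurs for $i = 1$. Then $\widehat{M}_1(U)$ is an open set of $n$-dimensional representations. Replace $U$ by $\widehat{M}_1(U)$, each $M_i$ by $[M_iM_1^*]$, and each $\K$ by $[M_1\K]$. The spaces $[M_i\K]$ do not change, because $[M_1^*M_1\K] = \K$. We thus have an admissible family such that
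\begin{equation} \label{reduced}
    U \subseteq \Omega_n \cap \dom M_i \quad \text{and} \quad \dim \widehat{M}_i(\pi) \geq n, \qquad \pi \in U, ~ 1 \leq i \leq m.
\end{equation}

\emph{Step 3: Choice of $\pi$.} Let $\cS$ be the finite set of slices $[M_i^*W_lM_j]$. For $S \in \cS$, put
\[
    \Fix(S) = \{\rho \in \Omega_n \cap \dom S: \widehat{S}(\rho) = \rho\}.
\]
Since $\Omega_n$ is Hausdorff, $\Fix(S)$ is relatively closed in the open set $\Omega_n \cap \widehat{S}^{-1}(\Omega_n)$. So $\Fix(S) \setminus \Fix(S)^\circ$ is nowhere dense. Fix $\pi \in U$ outside these finitely many nowhere dense sets.

Let $\cC = C_0(\Omega_n)' \cap \B$. In any representation of $\B$, denote by $P$ the projection onto the $\pi$-isotypic subspace for $\A$. By Remark~\ref{isotypic}, $P$ commutes with $\cC$. We claim that for each $b \in \sum_{S \in \cS} S$ there is $b^\flat \in \cC$ such that
\begin{equation} \label{flat}
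    PbP = b^\flat P \quad \text{in every representation of $\B$}.
\end{equation}

It is enough to treat $b \in S$, with $S \in \cS$. If $\pi \notin \Fix(S)$, then the range of $bP$ is zero or isotypic for a representation other than $\pi$, and we take $b^\flat = 0$. If $\pi \in \Fix(S)$, then $\pi \in \Fix(S)^\circ$. Choose $f \in C_0(\Fix(S)^\circ)$ with $f(\pi) = 1$, and put $b^\flat = bf$. Then $PbP = bP = b^\flat P$. To see that $b^\flat \in \cC$, let $f_1 \in C_0(\Omega_n)$ and $x = f_1bf - bff_1$. As $x \in S$, we have $x^*x \in \A$. Any $\rho \in \widehat{\A}$ occurs on an $\A$-invariant subspace $\K_\rho$ of some representation of $\B$. If $\rho \notin \Fix(S)^\circ$, then $f\K_\rho = \{0\}$. If $\rho \in \Fix(S)^\circ$, then $f_1$ acts by the same scalar on $\K_\rho$ and on $[S\K_\rho]$. Either way $x\K_\rho = \{0\}$, so $\rho(x^*x) = 0$. Hence $x = 0$, proving the claim.

\emph{Step 4: Lowering the multiplicities.} Take $\cH$, $\K$, and $\xi$ as in the definition of admissibility, for the chosen $\pi$. Then $\K = \A\zeta$ for a unit vector $\zeta$, so $[M_i\K] = [M_i\zeta]$. After a small perturbation, we may assume $\xi = z\zeta$, where $z$ is a column with entries in $\sum_i M_i$. The self-adjoint element $b := z^*(Y-\mu)z$ lies in $\sum_{S \in \cS} S$, and $\langle b\zeta,\zeta \rangle > 0$. By \eqref{flat}, the restriction of $b^\flat$ to $P\cH$ is self-adjoint and is not $\leq 0$. So $\cC$ has an irreducible representation $\tau$, factoring through the restriction to $P\cH$, such that $\tau(b^\flat)$ is self-adjoint and $\tau(b^\flat) \not\leq 0$.

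On $C_0(\Omega_n)$, $\tau$ is evaluation at $\pi$. Therefore $\tau|_{\A}$ consists of copies of $\pi$, say $d$ of them, and $\tau$ does not vanish on the ideal $\cC_n$ of $\cC$. By Lemma~\ref{commutant},
\[
    nd = \dim \tau \leq \deg \cC_n \leq \delta n^2.
\]
Now pass to a representation of $\B$ having a $\cC$-invariant subspace $\K'$ on which $\cC$ acts as $\tau$. Note that $P\K' = \K'$. Choose $\zeta' \in \K'$ with $\langle b^\flat\zeta',\zeta' \rangle > 0$, and let $\xi' = z\zeta'$. By \eqref{flat},
\[
    \langle (Y-\mu)\xi',\xi' \rangle = \langle b\zeta',\zeta' \rangle = \langle b^\flat\zeta',\zeta' \rangle > 0.
\]
The entries of $\xi'$ lie in $\cL' := [\K_1 + \dots + \K_m]$, where $\K_i := [M_i\K']$ carries $d$ copies of $\pi_i := \widehat{M}_i(\pi)$.

If $\pi_i \neq \pi_j$, then $\K_i \perp \K_j$. Suppose instead that $\pi_i = \pi_j$. Then $[M_j^*\K_i]$ is $\pi$-isotypic. Since $[M_j^*M_i] \in \cS$, every $s \in [M_j^*M_i]$ satisfies $s\K' = PsP\K' = s^\flat\K' \subseteq \K'$. Hence
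\[
    \K_i = [M_jM_j^*\K_i] \subseteq [M_j\K'] = \K_j,
\]
and by symmetry $\K_i = \K_j$. So each of the distinct $\pi_i$ has multiplicity exactly $d$ in $\cL'$. By \eqref{reduced}, $d \leq \delta n \leq \delta\dim \pi_i$. Lemma~\ref{multiplicity}, applied to the compression to $\cL'$, gives $\mu < \delta\|Y\|_{\A}$.
\end{proof}

\begin{remark}
The hypothesis on pseudo-expectations holds if one of them is faithful. It also holds if every non-zero ideal of $\B$ meets $\A$, and in particular if $\B$ is simple. So, in the unital setting, Theorem~\ref{regular} covers reduced twisted crossed products, reduced $C^*$-algebras of Fell bundles over discrete groups, and reduced $C^*$-algebras of twisted Hausdorff \'etale groupoids. When $\A$ is abelian, it says that $\kappa(\A,\B) = \deg \A^c$, so that $\A$ norms $\B$ if and only if $\A^c$ is abelian.
\end{remark}

\subsection{Norming implies Generic Local Cyclicity}

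The proof of \cite[Theorem 3.2.5]{PSZ} establishes norming by exhibiting a separating family of irreducible representations in which $\A$ is locally cyclic. We show that for separable $\B$ such a family exists whenever the inclusion is norming. Excision and Baire category are used for a related purpose in \cite[Theorem 5.5]{KM}. We write $PS(\B)$ for the pure state space and $(\pi_\psi,\cH_\psi,\xi_\psi)$ for the GNS triple of $\psi$.

\begin{theorem} \label{separable}
Let $\A \subseteq \B$ be a $C^*$-inclusion with $\B$ separable. Then for all $\psi$ in a dense $G_\delta$ subset of $PS(\B)$,
\[
    \kappa_k(\pi_\psi(\A),B(\cH_\psi)) \leq \kappa_k(\A,\B), \quad k \in \bbN.
\]
Consequently, $\A$ norms $\B$ if and only if $\B$ has a separating family of irreducible representations in each of which $\A$ is locally cyclic.
\end{theorem}

\begin{proof}
Fix $k$ and let $c = \kappa_k(\A,\B)$. For $T \in \COL_k(\B)$ and $\eps > 0$, let $O(T,\eps)$ be the open set of those $\psi \in PS(\B)$ such that
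\[
    \psi(T^*T) < c\,\psi(T^*R^*RT) + \eps \quad \text{for some } R \in \Ball(\ROW_k(\A)).
\]
We show that each $\psi \in PS(\B)$ lies in the closure of $O(T,\eps)$. Put $\mu = \psi(T^*T)$. If $\mu < \eps$ there is nothing to prove, so assume $\mu \geq \eps$. By \cite[Proposition 2.2]{AAP}, there is a net of positive norm-one elements $e_\nu \in \B$ such that
\begin{equation} \label{excision}
    \|e_\nu be_\nu - \psi(b)e_\nu^2\| \to 0, \quad b \in \B.
\end{equation}
In particular, $\|Te_\nu\|^2 \to \mu$. By Lemma~\ref{positive}~(i), there are $R_\nu \in \Ball(\ROW_k(\A))$ and $\chi_\nu \in PS(\B)$ with
\[
    c\,\chi_\nu(e_\nu T^*R_\nu^*R_\nu Te_\nu) \geq \|Te_\nu\|^2 - \eps/2.
\]
The left side is at most $c\|T\|^2\chi_\nu(e_\nu^2)$, so $\chi_\nu(e_\nu^2)$ is eventually bounded away from $0$. By \eqref{excision}, the pure states $\psi_\nu = \chi_\nu(e_\nu \cdot e_\nu)/\chi_\nu(e_\nu^2)$ converge to $\psi$. Since $\chi_\nu(e_\nu^2) \leq 1$,
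\[
    \liminf_\nu c\,\psi_\nu(T^*R_\nu^*R_\nu T) \geq \mu - \eps/2,
\]
while $\psi_\nu(T^*T) \to \mu$. So eventually $\psi_\nu \in O(T,\eps)$.

The space $PS(\B)$ is Polish \cite[Proposition 4.3.2]{Pedersen}. Intersect the sets $O(T,\eps)$ over all $k$, all $T$ in a countable dense subset of $\COL_k(\B)$, and all rational $\eps > 0$, to obtain a dense $G_\delta$. For $\psi$ in this set, \eqref{vector bound} holds with $\Theta = \pi_\psi$ for a dense set of vectors $\xi = \pi_\psi(T)\xi_\psi$, hence for all $\xi \in \cH_\psi^k$. Lemmas~\ref{vectors} and~\ref{positive}~(ii), applied to $\pi_\psi(\A) \subseteq B(\cH_\psi)$ and the identity map, give the stated inequality.

If $\A$ norms $\B$, these $\pi_\psi$ form the required family, by Theorem~\ref{locally cyclic}. Conversely, given such a family $\{\rho_i\}$, the same theorem yields
\[
    \|X\| = \sup_i \|\rho_i(X)\| = \sup_i \|\rho_i(X)\|_{\rho_i(\A)} \leq \|X\|_{\A}. \qedhere
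\]
\end{proof}

\section{Concluding Remarks and Open Questions}
\setcounter{subsection}{1}
\setcounter{theorem}{0}

Theorem~\ref{main} also identifies the algebras and the groups for which norming is automatic:
\begin{enumerate}
\item a unital $C^*$-algebra norms all of its discrete reduced crossed products if and only if it has no non-zero homogeneous ideals;
\item every action of a discrete group $G$ gives a norming inclusion $\A \subseteq \A \rtimes_r G$ if and only if $G$ is abelian.
\end{enumerate}
Sufficiency is Corollary~\ref{sufficient}. For necessity, use the trivial action of the free group $\bbF_2$ in (1), and the trivial action on $\bbC$ in (2).

Question 2 of \cite{PSZ} asks whether $\A$ norms $I(\A) \rtimes_r G$ whenever $I(\A)$ does. In fact, the constants always agree.

\begin{theorem}
For every discrete $C^*$-dynamical system $(\A,G,\alpha)$ and $k \in \bbN$,
\[
    \kappa_k(I(\A),I(\A) \rtimes_r G) = \kappa_k(\A,I(\A) \rtimes_r G) = \kappa_k(\A,\A \rtimes_r G).
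\]
\end{theorem}

\begin{proof}
The second equality is part of Theorem~\ref{main}. Let $\B = I(\A) \rtimes_r G$, and let $u \in \A' \cap \B$ be unitary. By rigidity, $\bbE(uxu^*) = x$ for all $x \in I(\A)$. If $x$ is unitary, it follows that
\[
    \bbE((uxu^* - x)^*(uxu^* - x)) = 2 - \bbE(ux^*u^*)x - x^*\bbE(uxu^*) = 0,
\]
so $uxu^* = x$. Thus $\A' \cap \B = I(\A)' \cap \B$. In particular, $\A' \cap I(\A)$ is the center of $I(\A)$, and it contains $C_0(\Omega_n)$. Lemma~\ref{commutant}, applied to $\A \subseteq I(\A)$, now shows that $[C_0(\Omega_n)I(\A)]$ is an $n$-homogeneous ideal of $I(\A)$, whose center contains $C_0(\Omega_n)$. Hence the algebra $\D_n$ formed for $\A \subseteq \B$ is contained in the one formed for $I(\A) \subseteq \B$, and $\delta(\A,\B) \leq \delta(I(\A),\B)$. By Theorem~\ref{main} and Proposition~\ref{lower},
\[
    \kappa_k(\A,\B) = \min\{k,\delta(\A,\B)\} \leq \min\{k,\delta(I(\A),\B)\} \leq \kappa_k(I(\A),\B).
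\]
The opposite inequality holds because $\A \subseteq I(\A)$.
\end{proof}

For the full crossed product $\A \rtimes_f G$, the criterion of Theorem~\ref{main} fails (Appendix~\ref{full}). Theorem~\ref{separable} characterizes norming when that algebra is separable, but not directly in terms of the dynamics.

\begin{question}
Is there a dynamical formula for $\kappa(\A,\A \rtimes_f G)$, at least for abelian $\A$?
\end{question}

\begin{question}
Does the last assertion of Theorem~\ref{separable} hold for non-separable $\B$?
\end{question}

\appendix

\section{Comparisons}

\subsection{Reduced vs.\ Full Crossed Products} \label{full}

Let $G = \bbF_2$ act by translation on $c_0(G) \otimes K(\ell^2)$, and let $\A$ be the unitization, with its invariant character $\chi$. Then $\widehat{\A} = G \cup \{\chi\}$, and $G$ is a dense set of infinite-dimensional representations on which the action is free. So the action is essentially free, and $\delta(\A,\B) = 1$ for every inclusion $\A \subseteq \B$. The next result therefore shows that the hypothesis on pseudo-expectations cannot be removed from Theorem~\ref{regular}.

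\begin{proposition}
For this action, $\kappa_k(\A,\A \rtimes_f G) = k$ for all $k \in \bbN$.
\end{proposition}

\begin{proof}
The canonical map $C^*(G) \to \A \rtimes_f G$ is injective, since $\chi$ induces a left inverse. Let $\I$ be the kernel of $C^*(G) \to C_r^*(G)$, and let $\operatorname{tr}$ be the canonical trace. If $a \in c_0(G) \otimes K(\ell^2)$ is supported at a single point of $G$, then $a^*ya = \operatorname{tr}(y)a^*a$ for all $y \in C^*(G)$. Taking $y = w^*w$, we get $wa = 0$ for $w \in \I$. So $\I$ annihilates $c_0(G) \otimes K(\ell^2)$, and $aw = \chi(a)w$ for all $a \in \A$ and $w \in \I$.

The group $G$ has a $k$-dimensional irreducible representation, which is non-zero on $\I$ because $G$ is not amenable. Choose $w_1, \dots, w_k \in \I$ by Lemma~\ref{orthogonal}, and let $T$ be the column with these entries. Then $\|T\|^2 \geq k$. On the other hand, for $R = (r_j) \in \Ball(\ROW_k(\A))$,
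\[
    \|RT\|^2 = \Big\|\sum_j |\chi(r_j)|^2w_j^*w_j\Big\| \leq 1.
\]
Now apply Lemma~\ref{positive}.
\end{proof}

\subsection{Regular vs.\ Non-Regular Inclusions}

Let $\bbF_2 = \langle a,b \rangle \subseteq \bbF_3 = \langle a,b,c \rangle$, and consider $\A = C_r^*(\bbF_2) \subseteq \B = C_r^*(\bbF_3)$. Akemann, Wassermann, and Weaver showed that every pure state of $\A$ extends uniquely to $\B$ \cite[Theorem 2.6]{AWW}. By \cite[Theorems 5.5 and 3.6]{KM} (or \cite[Theorem A.1.2]{PSZ}), the canonical faithful conditional expectation is then the only pseudo-expectation. Also $\delta(\A,\B) = 1$, because $\A$ has no finite-dimensional representations. Nevertheless, a standard decomposition of free unitaries gives the following.

\begin{proposition}
$\kappa_k(C_r^*(\bbF_2),C_r^*(\bbF_3)) \geq k/4$ for all $k \in \bbN$.
\end{proposition}

\begin{proof}
For $1 \leq j \leq k$, let $g_j = c^jac^{-j}$. Let $W_j$ be the set of reduced words whose first syllable is exactly $c^j$, and let $P_j$ be the projection of $\ell^2(\bbF_3)$ onto $\ell^2(W_j)$. Then $g_j$ maps the complement of $W_j$ into $W_j$, so $g_j = P_jg_j + (1-P_j)g_jP_j$. The sets $hW_j$, for $h \in \bbF_2$ and $1 \leq j \leq k$, are pairwise disjoint. So for $r \in \A$ we have $P_jrP_j = \operatorname{tr}(r)P_j$, and $P_irP_j = 0$ when $i \neq j$.

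Let $T$ be the column with entries $g_1, \dots, g_k$, so that $\|T\|^2 = k$. If $R = (r_j) \in \Ball(\ROW_k(\A))$, then
\[
    \Big\|\sum_j r_jP_jg_j\Big\|^2 \leq \sum_j \operatorname{tr}(r_j^*r_j) = \operatorname{tr}(RR^*) \leq 1
\]
and
\[
    \Big\|\sum_j r_j(1-P_j)g_jP_j\Big\|^2 \leq \|R\|^2\Big\|\sum_j P_j\Big\| \leq 1.
\]
Hence $\|RT\| \leq 2$, and $\|TT^*\|_{\A} \leq 4$.
\end{proof}

So regularity cannot be removed from Theorem~\ref{regular}. The example also shows that a faithful unique pseudo-expectation does not imply norming when $\B$ is separable, a point raised in \cite[Question 9 in Section 7.1]{PZ}. A non-separable example was given in \cite[Example 6.9]{PZ}.

\subsection{An Algebra vs.\ its Injective Envelope}

Question 3 of \cite{PSZ} asks whether $\A$ must norm $\B$ when $\A \subseteq \B \subseteq B(\cH)$ and a copy of $I(\A)$ in $B(\cH)$ norms $\B$. The answer is no, even if that copy is a $C^*$-algebra lying between $\A$ and $\B$.

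Let $\A = K(\ell^2) + \bbC 1$, so that $I(\A) = B(\ell^2)$ \cite[Example 5.3]{Hamana}. Let $I(\A)$ act on $\cH = \ell^2 \oplus \cH_1$, where $\cH_1 \neq \{0\}$ carries a representation of the Calkin algebra, and let $\B = B(\cH)$. For each $k$, there is a row $R \in \ROW_k(I(\A))$ of isometries with orthogonal ranges. Then $\|RXR^*\| = \|X\|$ for all $X \in M_k(\B)$, so $I(\A)$ norms $\B$. But $\A$ acts by scalars on the infinite-dimensional reducing subspace $\cH_1$, so it is not locally cyclic. By Theorem~\ref{locally cyclic}, $\A$ does not norm $\B$.

\end{document}
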